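\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\uk}{\underline{k}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\newtheorem{theointro}{Theorem}
\newtheorem{corointro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Masses of classical groups]{Masses of classical groups over $\Z$ and Siegel cusp forms of genus at most $11$}
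\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend from genus $8$ to genus $11$ the explicit dimension formula of Chenevier and Ta\"ibi for vector-valued Siegel cusp forms of level $1$. More generally, we determine the elliptic terms of the level $1$ trace formula for $\Sp_{2g}$ with $g\leq 11$ and for the split $\SO_n$ with $n\leq 25$. This counts the self-dual regular algebraic cusp forms of level $1$ on $\GL_m$ for $m\leq 24$. The answer is expressed in terms of published tables, namely the masses in rank $\leq 8$ and Chenevier's characteristic masses of lattices in dimensions $23$, $24$ and $25$. The proof rests on a quadratic identity between symplectic masses and improper isometries of even unimodular lattices, and on a descent in the rank.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Siegel cusp forms of level $1$}

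Let ${\rm S}_{\uk}(\Gamma_g)$ be the space of Siegel cusp forms for $\Gamma_g=\Sp_{2g}(\Z)$ of weight $\uk=(k_1\geq\dots\geq k_g)$. Formulas for its dimension go back to Igusa and Tsushima in genus $2$, and to Tsuyumine for scalar weights in genus $3$. For $k_g>g$, Ta\"ibi \cite{Ta17} expressed it, in any genus, in terms of finitely many rational numbers called \emph{masses}. The whole difficulty is to find these numbers. Ta\"ibi did so for $g\leq 7$ by computing orbital integrals, and Chenevier and Ta\"ibi reached $g=8$ \cite[Thm.~1]{CT}. They report that in genus $8$ some of the orbital integrals are already out of reach of a direct computation, and that their vanishing results alone give too few equations \cite[\S 3.3]{CT}. To our knowledge no higher genus has been treated since.

\begin{theointro}\label{thm1}
For every $g\leq 11$ there is an explicit formula for $\dim {\rm S}_{\uk}(\Gamma_g)$, valid for all $\uk$ with $k_g>g$.
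\end{theointro}

The formula is that of \cite{Ta17}, with the masses supplied by Theorem \ref{thm2} below.

\subsection{Masses and cusp forms on $\GL_m$}\label{intromass}

Let $G$ be one of the split groups $\SO_{2n+1}$, $\Sp_{2n}$ or $\SO_{2n}$ over $\Z$, with $n$ even in the last case. For a dominant weight $\lambda$, let ${\rm EP}(G;\lambda)$ be the Euler--Poincar\'e characteristic of the level $1$ discrete spectrum of $G$ with respect to the representation ${\rm V}_\lambda$. Arthur's formula \cite{Ar89} writes it as the sum of an elliptic term
\[ {\rm T}_{\rm ell}(G;\lambda)=\sum_c \m_c\,{\rm tr}(c\,|\,{\rm V}_\lambda) \]
and of terms which only involve the elliptic terms of smaller groups \cite[\S 3.3]{Ta17}. Here $c$ runs over the $G(\overline\Q)$-conjugacy classes of torsion elements of $G(\Q)$, and the $\m_c$ are the masses of $G$.

For $N\equiv 0,\pm1 \bmod 8$, let ${\rm X}_N$ be the set of classes of positive definite even lattices of rank $N$ and determinant $\leq 2$. For a polynomial $P$ put
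\[ \mu_N(P)=\sum_{L\in {\rm X}_N}\frac{|\{\gamma\in\Or(L):\det(X-\gamma)=P\}|}{|\Or(L)|}. \]
We use three published sets of data:
\begin{itemize}
\item[(T1)] the masses in rank $\leq 8$ \cite[Thms.~6 and 7]{CT};
\item[(T2)] the numbers $\mu_N(P)$ for $N=23,24,25$ \cite{Ch};
\item[(T3)] the weights of the $27$ self-dual regular algebraic cusp forms of level $1$ and motivic weight $\leq 24$ (\cite[Thm.~F]{CL}, \cite[Thms.~3 and 5]{CT}).
\end{itemize}

\begin{theointro}\label{thm2}
The masses of $\Sp_{2g}$ for $g\leq 11$, and of $\SO_n$ for $n\leq 25$ and $n\not\equiv 2 \bmod 4$, are given in terms of {\rm (T1)}, {\rm (T2)} and {\rm (T3)} by the explicit recursion of \S\ref{descent}.
\end{theointro}

The nine new groups are $\Sp_{18}$, $\Sp_{20}$, $\Sp_{22}$, and $\SO_n$ for $n=19,20,21,23,24,25$. Every step of the recursion is a closed formula, except for four linear systems with at most six unknowns, which we prove to have full rank. It involves no enumeration of lattices, no further orbital integral and no search. By the Key facts 1 and 2 of \cite{CT}, Theorem \ref{thm2} implies Theorem \ref{thm1} and the following statement.

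\begin{corointro}
For $m\leq 24$ there is an explicit formula for the number of level $1$ self-dual cuspidal automorphic representations of ${\rm PGL}_m$ over $\Q$ with given regular algebraic weights.
\end{corointro}

\subsection{Masses from Niemeier lattices}\label{intromethod}

Put $\Psi_1=(X-1)^2$, $\Psi_2=(X+1)^2$, and let $\Psi_m=\Phi_m$ be the cyclotomic polynomial for $m\geq 3$. Let $\Pc_n$ be the set of products $P=\prod_m\Psi_m^{d_m}$ of degree $2n$. We call $n$ the \emph{rank} of $P$ and write $P=X^nf_P(X+X^{-1})$. For $P_i\in\Pc_{n_i}$ put
\[ R(P_1,P_2)=(-1)^{n_1(n_1+1)/2}\prod(y_1-y_2), \]
where $y_i$ runs over the roots of $f_{P_i}$, with multiplicities. For $P\in\Pc_n$, let $\m(P)$ be the mass of the class of $\Sp_{2n}$ with characteristic polynomial $P$, with $\m(1)=1$.

\begin{theointro}\label{thm3}
Assume $N=2n+2\equiv 0\bmod 8$. For all $P\in\Pc_n$ we have
\[ \mu_N\big((X^2-1)P\big)=2^{-n-2}\sum_{P=P_1P_2}R(P_1,P_2)\,\m(P_1)\,\m(P_2). \]
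\end{theointro}

{\bf A simple example.} As $\Q(\zeta_{23})$ has relative class number $3$, we have $\m(\Phi_{23})=2^{11}\cdot 3/46$. The theorem then asserts $\mu_{24}((X^{23}-1)(X+1))=3/92$. Indeed, the Niemeier lattices with root systems $24{\rm A}_1$ and ${\rm A}_{24}$ contribute $1/46$ and $1/92$, and the others contribute nothing.

\medskip
{\bf The strategy.} For $N=24$, Theorem \ref{thm3} gives the masses of $\Sp_{22}$, but only in terms of the unknown masses of $\Sp_{18}$ and $\Sp_{20}$. The orthogonal groups present the same gap in ranks $9$ and $10$. To fill it, we write stable masses as Euler products (\S\ref{stable}) and compute a few families of local factors (\S\ref{local}). Given $P$ of rank $9$ or $10$, we then look for a small polynomial $Q$ such that the identity for $PQ$ involves the mass of $P$ with a known \emph{nonzero} coefficient. This coefficient is a sum of two terms, which often cancel. We show in \S\ref{descent} that cancellation can be avoided in all but fourteen cases, and we settle these using (T3).

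\medskip
{\bf Earlier work.} The idea of reaching $m=24$ from the characteristic masses is due to Chenevier and Ta\"ibi. It is announced as a project in \cite[\S 1.1]{Ch}, and we know of no account of it. Definite groups were used to obtain stable orbital integrals by Gross and Pollack \cite{GP}, and to count cusp forms by Chenevier and Renard \cite{CR}. Gluing lattices to compute orbital integrals is the method of \cite{Ta17}. Solving for masses from small weights, as in \S\ref{exceptional}, is the method of \cite{CT}. Like these last two works, we rely on Arthur's classification \cite{Ar13}.

\medskip
{\bf Limits.} We have not run the recursion on the complete tables; \S\ref{examples} contains some instances done by hand. The natural goal, a closed formula for all masses in every genus, is not reached. For $g\geq 12$ our method would require the numbers $\mu_{32}(P)$, which are unknown.

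\section{Stable masses}\label{stable}

\subsection{Polynomials and their blocks}

We say that $\SO_{2n+1}$, $\Sp_{2n}$ and $\SO_{2n}$ have type B, C and D respectively. A torsion element has characteristic polynomial $(X-1)P$ in type B, and $P$ otherwise, with $P\in\Pc_n$. Write $P=\prod\Psi_m^{d_m}$ and put $D_\pm(P)=\prod_{m\geq 3}\Phi_m(\pm1)^{d_m}$.

We call a sign $\epsilon$ \emph{special} if the $\epsilon$-eigenspace is a quadratic space of even dimension. Thus both signs are special in type D, only $-1$ is special in type B, and none is special in type C. Suppose that the element is $\R$-elliptic and is stably conjugate into $G(\Z_p)$ for all $p$. For $\epsilon$ special, its $\epsilon$-eigenspace then has determinant $D_\epsilon(P)$ modulo squares. Indeed both numbers are positive, and their valuations have the same parity by the spinor norm argument of \cite[Thm.~3.5 and proof of Prop.~3.7]{CT}.

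\begin{defi}
A polynomial $P\in\Pc_n$ is \emph{admissible}, for a given type, if $D_\epsilon(P)$ is a square for each special sign $\epsilon$ which is not a root of $P$. In type D we also require $n$ to be even.
\end{defi}

Let $P$ be admissible. Let $\eta_m$ be the quadratic character of $\Q(\zeta_m)$ over its real subfield. Put
\[ L(P)=L_+L_-\prod_{m\geq 3}\prod_{i=1}^{d_m}L(1-i,\eta_m^i), \]
where $L_\epsilon$ is defined as follows, with $d=d_1$ for $\epsilon=1$ and $d=d_2$ for $\epsilon=-1$. If $\epsilon$ is special and $d>0$, then $L_\epsilon=\frac12L(1-d,\chi_\epsilon)\prod_{i=1}^{d-1}\zeta(1-2i)$, where $\chi_\epsilon$ is the quadratic character attached to $(-1)^dD_\epsilon(P)$. Otherwise $L_\epsilon=\prod_{i=1}^d\zeta(1-2i)$. The number $L(P)$ is a nonzero rational, computable from generalized Bernoulli numbers. Up to the factors $\frac12$, it is the value at $0$ of the $L$-function of Gross's motive of the connected centralizer \cite{Gr}.

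Let $p$ be a prime. A \emph{$p$-chain} is a set $\{m,mp,mp^2,\dots\}$ with $m$ prime to $p$, and $m$ is its \emph{base}. The corresponding \emph{$p$-block} of $P$ is $\beta=\prod_i\Psi_{mp^i}^{d_{mp^i}}$. It has the type of $P$, except that in type B the blocks of base $m\neq 1$ have type D. If a special sign $\epsilon$ is a root of $\beta$, we regard the class of $D_\epsilon(P)$ in $\Q_p^\times/\Q_p^{\times2}$ as part of the datum $\beta$, and call it a \emph{decoration}.

Consider the pairs $(\Lambda,\gamma)$ made of a $\Z_p$-lattice and a semisimple isometry, subject to the following conditions.
\begin{itemize}
\item In type C (resp.\ D), $\Lambda$ is alternating (resp.\ even symmetric) and unimodular, and $\gamma$ has characteristic polynomial $\beta$.
\item In type B, $\Lambda$ is even, of a fixed determinant in $2\Z_p^\times$ modulo squares of units, and $\gamma$ has characteristic polynomial $(X-1)\beta$.
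\item The eigenspaces for special signs have the determinants given by the decorations.
\end{itemize}
Let $I_\gamma$ be the connected centralizer of $\gamma$ in the isometry group of $\Lambda\otimes\Q_p$. Let $2^\nu$ be its index in the full centralizer, and $e(I_\gamma)$ its Kottwitz sign. We set
\[ S_p(\beta)=2^\nu\sum_{(\Lambda,\gamma)/\simeq}\frac{e(I_\gamma)}{\vol\Aut(\Lambda,\gamma)}. \]
In type B, rescaling shows that the chosen determinant is irrelevant. In types C and D, $S_p(\beta)$ is invariant under $X\mapsto -X$.

Volumes are taken for Gross's measure on $I_\gamma(\Q_p)$ \cite[\S 4]{Gr}. This measure is compatible with inner twists. It gives the volume $v(\bar K)/v(\bar K_0)$ to a parahoric subgroup with reductive quotient $\bar K$. Here $v$ is the prime-to-$p$ part of the order of a finite group, and $\bar K_0$ is the reductive quotient of a special parahoric subgroup of the quasi-split form.

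\begin{defi}
The \emph{stable mass} of an admissible $P$ is
\begin{equation}\label{euler} t(P)=L(P)\prod_p\ \prod_{\beta\ p\text{-block of }P}S_p(\beta). \end{equation}
We put $t(1)=1$, and $t(P)=0$ if $P$ is not admissible.
\end{defi}

The idempotents of $\Z_p[\gamma]$ split any $\gamma$-stable lattice orthogonally according to the $p$-blocks. Moreover, the lattices considered above are determined by their rank and determinant. So the inner product in \eqref{euler} is the stable orbital integral of the characteristic function of $G(\Z_p)$. Almost all factors equal $1$, by Lemma \ref{easy}(i).

\subsection{Masses in terms of stable masses}

Let $w=(w_1<\dots<w_n)$ be the coordinates of $\lambda+\rho$, with $w_1>0$. For $P\in\Pc_n$, let $y_1,\dots,y_n$ be the roots of $f_P$ and put
\[ \chi_w(P)=\det\big(\varphi_{w_j}(y_i)\big)\Big/\prod_{i<j}(y_j-y_i), \]
a polynomial in the $y_i$. Here $\varphi_w(x+x^{-1})$ is $\frac{x^w-x^{-w}}{x^{1/2}-x^{-1/2}}$, $\frac{x^w-x^{-w}}{x-x^{-1}}$ or $x^w+x^{-w}$, in types B, C and D respectively. In types B and C this is the character of ${\rm V}_\lambda$. In type D it is the sum of the characters of ${\rm V}_\lambda$ and of its outer conjugate. The functions $w\mapsto\chi_w(P)$, for $P\in\Pc_n$, are linearly independent.

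Let $q_n=n(n+1)/2$ in types B and C, and $q_n=0$ in type D. Put
\[ a_n(w)=(-1)^{q_n}2^{-n}\sum_{P\in\Pc_n}t(P)\chi_w(P). \]
For $J\subset\{1,\dots,n\}$, let $\Sigma J$ be the sum of its elements, $J^c$ its complement and $w_J=(w_j)_{j\in J}$. For $n=n_1+n_2$, Laplace's expansion of the determinant gives
\begin{multline}\label{laplace}
\sum_{|J|=n_1}(-1)^{\Sigma J}a_{n_1}(w_J)\,a_{n_2}(w_{J^c})\\
=(-1)^{q_n}2^{-n}\sum_{P_1\in\Pc_{n_1},\,P_2\in\Pc_{n_2}}R(P_1,P_2)\,t(P_1)\,t(P_2)\,\chi_w(P_1P_2).
\end{multline}
Note also that $R(P_2,P_1)=(-1)^{n(n+1)/2}R(P_1,P_2)$, and that $R(P_1,P_2)=0$ unless $P_1$ and $P_2$ are coprime.

\begin{prop}\label{stab}
{\rm (i)} In type {\rm C} we have $\m(P)=t(P)$.

{\rm (ii)} Let $G$ be of type {\rm B} or {\rm D} and rank $n$. Assume that $G$ is split and put $k=\lceil n/2\rceil$, or that $G=\SO(L)$ with $L\in{\rm X}_N$ and put $k=0$. The sum of the masses of the classes of $G$ attached to $P$ is
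\[ 2^{\delta-n}\sum_{P=P_1P_2}K_k(n_1,n_2)\,R(P_1,P_2)\,t(P_1)\,t(P_2). \]
Here $\delta=0$ in type {\rm B}, $\delta=1$ in type {\rm D}, and $K_k(n_1,n_2)$ is the coefficient of $Z^k$ in $(1-Z)^{n_1}(1+Z)^{n_2}$.
\end{prop}

\begin{proof}
We spell out the stabilization ${\rm T}_{\rm ell}(f)=\sum_H\iota(G,H)\,{\rm ST}^H_{\rm ell}(f^H)$ of the elliptic terms \cite{Ko86,Ko88,La}.

First let $H$ be split, of one of our three types and of rank $n$. Take the unit at all finite places. At infinity take a pseudo-coefficient of a discrete series of weights $w$. The term of a stable class $\gamma$ in ${\rm ST}^H_{\rm ell}$ is its stable orbital integral for Tamagawa measures, times the Tamagawa number $\tau(H)$, divided by the number of components of its centralizer. The real factor vanishes unless $\gamma$ is $\R$-elliptic. It is then $(-1)^{q_n}e(I^c)\,{\rm tr}(\gamma\,|\,{\rm V}_\lambda)/\vol I^c$, where $I^c$ is the compact inner form of $I_\gamma$. By \cite[Thm.~9.9]{Gr}, passing to Gross's measures at the finite places replaces $e(I^c)/\vol I^c$ with $2^{-n}$ times the $L$-value of the motive of $I_\gamma$. Therefore
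\[ {\rm ST}^H_{\rm ell}=\tau(H)\,a_n(w). \]
The factors $\frac12$ in $L(P)$ account for the disconnected centralizers. In type D they also account for the fact that a polynomial with a root $\pm1$ defines one class rather than two.

An elliptic endoscopic datum of $G$ which is not split ramifies at some prime, so it does not contribute \cite[Prop.~7.5]{Ko86}. For split data the unit transfers to the unit at every prime, by the fundamental lemma \cite{Ng,Wa,Ha}. At infinity, $f$ is $(-1)^{q_n}$ times a sum of pseudo-coefficients over the packet $\Pi_w$ of discrete series of $G(\R)$. By \cite{Sh}, its transfer is cuspidal, and has stable trace $(-1)^{q_n}\sum_{\pi\in\Pi_w}\langle s_J,\pi\rangle$ on the packets of $H$ of weights $(w_J,w_{J^c})$. Here $s_J$ acts by $-1$ on the summands of the real parameter indexed by $J$.

In type C every character of the component group occurs exactly once in $\Pi_w$. So only $H=G$ contributes, with coefficient $(-1)^{q_n}2^n$. This proves (i).

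In the orthogonal cases $G(\R)$ has signature $(*,2k)$, and $\Pi_w$ is indexed by the subsets $T\subset\{1,\dots,n\}$ with $|T|=k$. In the Whittaker normalization for pure inner forms (see \cite[\S 3]{Ta19}) we have
\begin{equation}\label{realchar} \langle s_J,\pi_T\rangle=(-1)^{\Sigma J+|J\cap T|}, \end{equation}
the generic member being given by the set of odd indices. The group $H$ is a product of two groups of the type of $G$, and in type D only even $|J|$ occur. We have $\iota(G,H)\tau(H)=2/|{\rm Out}(H)|$, where ${\rm Out}(H)$ is the outer automorphism group of the datum. For $H\neq G$ its order is $1$ in type B and $2$ in type D, and is doubled when the two ranks agree. In type D each proper nonempty $J$ gives two packets. Since $J$ and $J^c$ give equal terms, we obtain in both types
\[ {\rm T}_{\rm ell}(G;\lambda)=(-1)^{q_n}\sum_J(-1)^{\Sigma J}K_k(|J|,|J^c|)\,a_{|J|}(w_J)\,a_{|J^c|}(w_{J^c}). \]
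We conclude by \eqref{laplace}, as the total mass of $P$ is the coefficient of $2^{-\delta}\chi_w(P)$.
\end{proof}

For split $G$, the coefficient of $t(P)$ in (ii) is $2^{\delta+1-n}\binom nk\neq0$. Two classes with the same polynomial have the same mass \cite[Lemma~3.2]{CT}. So in each type, \emph{the masses in ranks $\leq n$ and the stable masses in ranks $\leq n$ determine each other}, by a triangular recursion.

\subsection{Improper isometries: proof of Theorem \ref{thm3}}

In this subsection $\chi_w$ and $a_n$ refer to type C. We call $w$ \emph{spaced} if $w_1\geq2$ and $w_{j+1}-w_j\geq2$ for all $j$. An Arthur parameter with spaced positive weights is generic. A \emph{quasi-polynomial} is a function on $\Z^n$ which is polynomial on each coset of a subgroup of finite index. It is determined by its values on the spaced $w$. Let ${\rm Alt}$ be the projector onto the functions which transform by the sign character of the Weyl group of $\Sp_{2n}$.

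\begin{lemm}\label{alt}
For $w$ spaced, put $A_n(w)=\sum_\psi2^{1-r(\psi)}$. Here $\psi$ runs over the level $1$ parameters of $\Sp_{2n}$ with positive weights $w$, and $r(\psi)$ is the number of cuspidal summands. Then $A_n$ is a quasi-polynomial, $A_n-a_n$ has degree $<n^2$, and ${\rm Alt}\,A_n=a_n$.
\end{lemm}

\begin{proof}
The weight $\lambda$ is regular, so only discrete series contribute to ${\rm EP}(\Sp_{2n};\lambda)$. By the multiplicity formula \cite{Ar13}, exactly $2^{n+1-r(\psi)}$ of the $2^n$ discrete series occur for a given $\psi$. Hence $A_n(w)=(-1)^{q_n}2^{-n}{\rm EP}(\Sp_{2n};\lambda)$. The elliptic term contributes $a_n$, by Proposition \ref{stab}(i).

The other terms of the trace formula are linear combinations, with coefficients independent of $\lambda$, of the functions ${\rm tr}(\gamma\,|\,{\rm V}^M_{\sigma(\lambda+\rho)-\rho})$ (\cite[\S\S 4, 6]{Ar89}, \cite[\S 3.3]{Ta17}). Here $M=\GL_1^a\times\GL_2^b\times\Sp_{2c}$ is a proper Levi subgroup, $\gamma\in M(\Q)$ is torsion and $\R$-elliptic, and $\sigma$ is in the Weyl group. Such a function is a quasi-polynomial of degree $<n^2$.

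The components of $\gamma$ in $\GL_1$ are $\pm1$, and those in $\GL_2$ have determinant $1$. If $a>0$, the function is thus even in one variable. If $b>0$, it depends on two of the variables only through their sum, or only through their difference. In both cases it is fixed by a reflection, so it is killed by ${\rm Alt}$.
\end{proof}

Let now $N=2n+2\equiv0\bmod 8$, so that $n\equiv3\bmod4$. Let $W_\lambda$ be the representation of the compact group $\Or(N)$ attached to the partition $\lambda$. Its infinitesimal character is $(0,w_1,\dots,w_n)$. Its trace at an element with characteristic polynomial $(X^2-1)P$ is $\chi_w(P)$ \cite[Ch.~VII, \S 9]{We}. Hence
\begin{align*}
\Delta(w)&:=\sum_{L\in{\rm X}_N}\Big(\dim W_\lambda^{\Or(L)}-\dim(W_\lambda\otimes\det)^{\Or(L)}\Big)\\
&\phantom{:}=2\sum_{P\in\Pc_n}\mu_N((X^2-1)P)\,\chi_w(P).
\end{align*}

We compute $\Delta(w)$ spectrally, for $w$ spaced. The automorphic representations involved have parameters with weights $0,0,\pm w_j$ \cite{Ta19}, so these parameters are generic. We may thus use the multiplicity formula for full orthogonal groups \cite[\S 2 and App.~A]{CZ}, which extends \cite{AG}. It states that a member of the packet of a generic parameter $\psi=\oplus_i\pi_i$ has multiplicity $1$ if its character is trivial on all the generators $s_{\pi_i}$ of the component group, and multiplicity $0$ otherwise. Unramified representations have trivial character. Twisting by $\det$ multiplies the value on a summand by $(-1)$ to the power its dimension. On summands of even dimension, the character is that of the restriction to $\SO$.

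The real parameter is the sum of the trivial character $1$, the sign character $\varepsilon$, and $n$ two-dimensional representations of determinant $\varepsilon$. Each $\pi_i$ has level $1$, hence trivial central character. If $1$ and $\varepsilon$ belong to the same $\pi_i$, then all summands have even dimension and $\psi$ contributes $0$ to $\Delta(w)$.

Otherwise $\psi=\pi'\oplus\pi''\oplus\pi_1\oplus\dots\oplus\pi_s$, where $\pi'_\infty$ contains $1$ and $\pi''_\infty$ contains $\varepsilon$. The sets $J',J_1,\dots,J_s$ which index the positive weights of $\pi',\pi_1,\dots,\pi_s$ have even size. Let $\theta(w)=\pm1$ be the value of the character of $W_\lambda$ on the summand $1$. The condition at $s_{\pi''}$ follows from the others, as the center acts trivially. By \eqref{realchar} with $T=\emptyset$, the contribution of $\psi$ is
\[ \theta(w)\,(-1)^{\Sigma J'}\prod_{i=1}^s\frac{1+(-1)^{\Sigma J_i}}2. \]
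Expanding the product amounts to attaching each $\pi_i$ either to $\pi'$ or to $\pi''$. This produces two parameters $\psi',\psi''$ of symplectic groups, and $2^{-s}=2^{1-r(\psi')}2^{1-r(\psi'')}$. Therefore $\Delta(w)=\theta(w)E(w)$, where
\[ E(w)=\sum_{|J|\text{ even}}(-1)^{\Sigma J}A_{|J|}(w_J)\,A_{|J^c|}(w_{J^c}). \]

We claim that $\Delta=E$. Choose a subgroup of finite index on whose cosets $\Delta$ and $E$ are polynomial and the parity of $|\lambda|$ is constant. On each coset $\Delta^2=E^2$, so $\Delta=\pm E$. If $|\lambda|$ is odd then $\Delta=0$, so $E=0$.

Assume $|\lambda|$ is even, and compare the parts of degree $n^2$. For $\Delta$ this part comes from the reflections and their opposites, and is that of a positive multiple of $\dim{\rm V}_\lambda$. For $E$ it comes from $J=\emptyset$, and is that of $2^{1-n}\prod_{i=1}^n\zeta(1-2i)\dim{\rm V}_\lambda$. This multiple is positive too, as $n\equiv3\bmod4$. The claim follows.

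The projector ${\rm Alt}$ factors through the projectors in the variables $w_J$ and $w_{J^c}$. By Lemma \ref{alt}, we may thus replace each $A$ with $a$ when computing ${\rm Alt}\,E$. The resulting sum is alternating by \eqref{laplace}, and so is $\Delta$. Comparing the coefficients of $\chi_w(P)$, we get
\[ 2\mu_N((X^2-1)P)=2^{-n}\sum_{P=P_1P_2,\ n_1\text{ even}}R(P_1,P_2)\,\m(P_1)\,\m(P_2). \]
As $n$ is odd and $R$ is symmetric here, this is Theorem \ref{thm3}.\qed

\medskip
We call \emph{Niemeier ranks} the ranks $11$ and $12$ in type B, $11$ in type C, and $12$ in type D. For $P$ of such a rank $n$ define, in types B, C and D respectively,
\[ u(P)=2^n\mu_{2n+1}((X-1)P),\qquad 2^{12}\mu_{24}((X^2-1)P),\qquad 2^{11}\mu_{24}(P). \]
These numbers are given by (T2). For a definite $\SO(L)$, the total mass of a characteristic polynomial is twice its $\mu_N$. So Proposition \ref{stab} and Theorem \ref{thm3} yield a uniform statement.

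\begin{coro}
If $P$ has a Niemeier rank, then
\begin{equation}\label{key} u(P)=t(P)+\sum_{\{P_1,P_2\}}R(P_1,P_2)\,t(P_1)\,t(P_2). \end{equation}
The sum is over the unordered factorizations of $P$ into two coprime admissible polynomials different from $1$.
\end{coro}

\section{Some local factors}\label{local}

Suppose $\beta=\beta_1\beta_2$ with coprime factors. A unimodular pair $(\Lambda,\gamma)$ amounts to the two lattices $\Lambda_i=\ker\beta_i(\gamma)$, together with a $\gamma$-equivariant anti-isometry of their discriminant groups. If $N(\Lambda_1,\Lambda_2)$ is the number of these anti-isometries, we have
\begin{equation}\label{glue} S_p(\beta)=2^\nu\sum_{\Lambda_1,\Lambda_2}\frac{e(I_\gamma)\,N(\Lambda_1,\Lambda_2)}{\vol\Aut\Lambda_1\cdot\vol\Aut\Lambda_2}. \end{equation}
We use this only in type C or for $p$ odd, so evenness plays no role.

\subsection{Unramified blocks}

We call a block \emph{unitary} if its base is $>2$.

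\begin{lemm}\label{easy}
{\rm (i)} Let $\beta=\Psi_m^d$, with $m=1$ if $\beta$ has type {\rm B}. Then $S_p(\beta)=1$, unless $m>2$ and $m$ is a power of $p$ or twice such a power.

{\rm (ii)} The factor $S_p(\beta)$ of a unitary block does not depend on the type.

{\rm (iii)} Let $(p,\{m,m'\})$ be one of $(2,\{3,6\})$, $(2,\{3,12\})$, $(2,\{6,12\})$, $(3,\{4,12\})$. Then
\[ S_p(\Phi_m^d\Phi_{m'})=2-(-p)^d. \]
\end{lemm}

\begin{proof}
In (i) there is a single pair $(\Lambda,\gamma)$, and its stabilizer in $I_\gamma(\Q_p)$ is a special parahoric subgroup of a quasi-split group. In (ii), $\gamma-\gamma^{-1}$ is invertible on $\Lambda$. So $\omega\mapsto\omega(\,\cdot\,,(\gamma-\gamma^{-1})\,\cdot\,)$ is a bijection from the alternating to the even symmetric invariant unimodular forms.

In (iii) the discriminant group is a Hermitian $\F_{p^2}$-space of dimension $0$ or $1$. Dimension $0$ contributes $1$ to \eqref{glue}. In dimension $1$ there are $p+1$ anti-isometries, and the Hermitian lattice of rank $1$ has volume $1$. The lattice of rank $d$ has sign $(-1)^{d-1}$ and reductive quotient ${\rm U}_{d-1}\times{\rm U}_1$, hence volume $(p+1)/(p^d-(-1)^d)$. The total is $1+(-1)^{d-1}(p^d-(-1)^d)$.
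\end{proof}

\subsection{The symplectic case}

Let $\qbin arq$ denote the Gaussian binomial coefficient.

\begin{lemm}\label{sympl}
Let $p$ be any prime, $p^j>2$ and $b=\lfloor d/2\rfloor$. In type {\rm C} we have $S_p(\Phi_{p^j}^d)\neq0$ and $S_p(\Psi_1^a\Phi_{p^j}^d)=s_p(a,d)\,S_p(\Phi_{p^j}^d)$, where
\[ s_p(a,d)=\sum_{r\geq0}p^r\qbin ar{p^2}\prod_{i=0}^{r-1}(p^{2b}-p^{2i}). \]
In particular $s_p(a,1)=1$ and $s_p(a,d)\equiv1\bmod p$.
\end{lemm}

\begin{proof}
Let $E=\Q_p(\zeta)$ with $\zeta=\zeta_{p^j}$, let $F=\Q_p(\zeta+\zeta^{-1})$ and $\varpi=\zeta-1$. Let $\eta$ be the character of the ramified extension $E/F$, and $\mathfrak p^c$ its conductor. The different of $E/\Q_p$ has a generator in $(\zeta-\zeta^{-1})F$. So invariant alternating forms correspond to Hermitian forms with the same dual lattices.

The discriminant groups are killed by $\gamma-1$. They are symplectic $\F_p$-spaces, of dimension $2r$ say, so that $N=|\Sp_{2r}(\F_p)|$ in \eqref{glue}. There is one lattice $\Lambda_1$ for each $r\leq a$, and its inverse volume is $\qbin ar{p^2}$. Up to a positive constant independent of $r$, the sum of $e/\vol\Aut\Lambda_2$ is
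\[ J_r=\int e(h)\,|\det h|_F^{-d}\,dh. \]
Here $dh$ is the probability measure on the integral Hermitian matrices of size $d$, and we integrate over those with cokernel $\F_p^{2r}$. We have $e(h)=1$ for $d$ odd, and $e(h)=\eta((-1)^{d/2}\det h)$ for $d$ even.

The symmetric matrix $h\bmod\varpi$ has a radical of dimension $2r$. Choosing this radical and passing to a Schur complement, we find
\[ J_r=\qbin d{2r}p\,p^{-2r(d-2r)}\,p^{-r(2r+1)}\,p^{rd}\,V_{d-2r}\,V'_{2r}. \]
Here $V_k$ is the integral of the sign $e$ over the unimodular matrices of size $k$. Likewise $V'_{2r}$ is its integral over the matrices with $\varpi^{-1}h$ invertible, for the probability measure on the Hermitian matrices divisible by $\varpi$.

Put $U_k=\prod_{i\leq k,\ i\text{ odd}}(1-p^{-i})$. This is the proportion of invertible matrices among the symmetric matrices of size $k$ over $\F_p$, and also among the alternating ones if $k$ is even. For $d$ odd we thus have $V_k=U_k$ and $V'_{2r}=U_{2r}$.

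For $d$ even we claim that $V_{2k}=p^{-ck}U_{2k}$ and $V'_{2r}=p^{(1-c)r}U_{2r}$. The unimodular matrices with $h_{11}$ a unit contribute $0$: the Schur complement of $h_{11}$ is uniformly distributed, and $\eta$ is ramified. For the others some $h_{1i}$ is a unit, and after a change of basis we may assume $i=2$. The upper left block of size $2$ has sign $\eta(1-h_{11}h_{22}/{\rm N}(h_{12}))$, and its Schur complement is uniformly distributed. The mean of this sign over $h_{22}$ is $1$ if $h_{11}\in\mathfrak p^c$, and $0$ otherwise. Hence $V_{2k}=p^{-c}(1-p^{1-2k})V_{2k-2}$. The same argument applies to $V'$, except that $h_{11}$ is now uniform in $\mathfrak p$, which replaces $p^{-c}$ with $p^{1-c}$. This proves the claim.

In both cases $J_0\neq0$. The exponent $c$ cancels in $J_r/J_0$, and we obtain
\[ |\Sp_{2r}(\F_p)|\,J_r/J_0=p^{r(2b+1)}\prod_{i=0}^{r-1}(1-p^{2i-2b}). \qedhere \]
\end{proof}

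\subsection{The orthogonal case at odd primes}

Let $p$ be odd and let $\beta=\Psi_1^a\Phi_{p^j}^d$ have type B or D. The fixed space of $\gamma$ has dimension $h=2a+1$ or $h=2a$, and a prescribed determinant. If $h$ and $d$ are even, let $\chi=1$ or $-1$ according as $(-1)^a$ times this determinant is a square or not. Let $H$ be the finite group $\SO_h$ if $h$ is odd, $\SO_{h-1}$ if $h$ is even and $d$ is odd, and $\SO_h^\chi$ if both are even.

\begin{lemm}\label{orth}
If $h=0$ then $S_p(\beta)=1$. If $h>0$ then
\[ S_p(\beta)=2\,v(H)\,v(\Sp_{2\lfloor d/2\rfloor})\sum_{A,A'}\frac{e(A,A')\,|\Or(A)|}{v(\Or(A))^2\,v(\Or(A'))\,v(\Sp_{d-r})}. \]
The sum is over the classes of quadratic $\F_p$-spaces $A$ and $A'$, of dimensions $r$ and $h-r$, such that $d-r\in2\Z_{\geq0}$ and a lift of $A'\perp pA$ has the prescribed determinant. The sign $e(A,A')$ has a factor $-1$ if $d$ is even and $A$ is not split. It has another factor $-1$ if $h$ is odd and the space of even dimension among $A,A'$ is not split.

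In particular $S_p(\beta)=1$ if $d=1$, and in type {\rm D} we have
\begin{equation}\label{d2} S_p(\Psi_1^a\Phi_{p^j}^2)=1+(p^a-\chi)(p^{a-1}+\chi p)\qquad(a\geq1). \end{equation}
\end{lemm}

\begin{proof}
We apply \eqref{glue}, with $\Lambda_1$ the fixed lattice and $A$ its discriminant group. Then $\Lambda_1$ is a lift of $A'\perp pA$, and $\Aut\Lambda_1$ has reductive quotient $\Or(A')\times\Or(A)$. The Hermitian lattice $\Lambda_2$ contains $(\gamma-1)\Lambda_2^\vee$, with a symplectic quotient of dimension $d-r$. There is exactly one such lattice for each $A$ \cite{Ja}, with reductive quotient $\Or(A)\times\Sp_{d-r}$. The two signs are the Kottwitz signs of the unitary and of the orthogonal factor. This gives the general formula, and the case $h=0$.

Assume $d=1$. If $h$ is even there are two terms, equal to $\frac12$. If $h=1$ there is one term, equal to $1$. If $h=2a+1\geq3$ the two terms are $\pm(p^a\pm1)/2$.

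Assume $d=2$ and $h=2a$. The term $A=0$ equals $1$. The plane $A$ of sign $\epsilon$ contributes $\frac\epsilon2(p+\epsilon)(p^a-\chi)(p^{a-1}+\epsilon\chi)$. Summing over $\epsilon=\pm1$ gives \eqref{d2}.
\end{proof}

\section{Descent from the Niemeier ranks}\label{descent}

\subsection{The method}\label{principle}

We say that a number is \emph{known} once it has been expressed in terms of (T1)--(T3) and of the closed formulas above. We will show that $S_p(\beta)$ is known for every block $\beta$ of an admissible polynomial of rank $\leq10$. We treat type C first, and then types B and D together. In each case we argue by induction on the rank $r$ of $\beta$.

Given $\beta$, we choose an admissible $P$ having $\beta$ as a block, and whose other local factors are known and nonzero. By \eqref{euler} it is then enough to find $t(P)$. There are three ways to do so.

\begin{itemize}
\item[(a)] If $P$ has rank $\leq8$, use (T1) and Proposition \ref{stab}.
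\item[(b)] If $P$ has a Niemeier rank, use \eqref{key}.
\item[(c)] Choose an admissible $Q$ of rank $1$ or $2$, prime to $P$ and with $t(Q)\neq0$, such that $PQ$ has a Niemeier rank. If $t(PQ)=s\,t(P)\,t(Q)$ for an explicit $s$, then \eqref{key} gives
\begin{equation}\label{solve} t(P)=\frac{u(PQ)-\sum'R(P_1,P_2)\,t(P_1)\,t(P_2)}{\big(s+R(Q,P)\big)\,t(Q)}, \end{equation}
provided that the denominator is nonzero. The sum $\sum'$ omits the pair $\{P,Q\}$.
\end{itemize}

In (b) and (c) we make sure that every factorization left in the sum breaks $\beta$ into two nontrivial parts. All blocks of the $P_i$ will then be covered by the induction or by \S\ref{local}.

In (c), $Q$ will always be a power of a single $\Psi_m$, so it is never broken. For special $\epsilon$ the number $D_\epsilon(Q)$ will be a square. Hence $L(PQ)=L(P)L(Q)$ and the decorations are unchanged, so that $s$ only comes from the chains meeting both $P$ and $Q$. Recall that $R(\Psi_m,\Psi_{m'})=\pm1$ unless $m$ and $m'$ lie in a common chain. We have $|R(\Psi_1,\Phi_{p^j})|=p$, and $|R(\Phi_m,\Phi_{m'})|=p$ in the cases of Lemma \ref{easy}(iii).

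A few blocks, called \emph{exceptional}, escape these three devices. They are treated in \S\ref{exceptional}, after the other blocks of the same rank. For a $2$-block $\beta$ of base $1$, we denote by $N(\beta)$ the number of its factors $\Phi_{2^i}$ with $i\geq2$, counted with multiplicity. Thus $D_\pm(\beta)=2^{N(\beta)}$.

\subsection{Symplectic and unitary blocks}\label{typeC}

In type C we take $P=\beta$. Its other blocks are powers of a single $\Psi_m$. Their factors are nonzero by Lemmas \ref{easy}(i) and \ref{sympl}. We may assume that Lemma \ref{easy}(i) does not apply to $\beta$ itself, and then each of these blocks has factor $1$ or rank $<r$. By (a), we may assume $r\in\{9,10\}$.

We use (c) according to Table \ref{tabC}, in which the exponents are exact multiplicities. When two polynomials $Q$ are listed, we take the one of rank $11-r$. After the first case, $\beta$ is assumed prime to $\Psi_1\Psi_2$. In case 2, $\Phi_{\ell^j}$ is assumed to be the only factor of $\beta$ whose index is a prime power. In case 4, neither $\beta(X)$ nor $\beta(-X)$ has such a factor.

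\begin{table}[htp]\centering
\renewcommand{\arraystretch}{1.3}
{\small
\begin{tabular}{c|l|c|c|c}
 & the $p$-block $\beta$ & $Q$ & $s$ & $|R(Q,\beta)|$\\\hline
1 & contains $\Psi_1^a$, $p=2$ & $\Phi_3$, $\Phi_5$ & $1$ & $Q(1)^a$\\
 & contains $\Psi_1^a$, $p$ odd & $\Phi_4$, $\Phi_8$ & $1$ & $2^a$\\\hline
2 & contains $\Phi_{\ell^j}^d$ & $\Psi_1^{11-r}$ & $s_\ell(11-r,d)$ & $\ell^{d(11-r)}$\\\hline
3 & $p=3$, base $1$, contains $\Phi_3^d$ & $\Phi_6$, $\Phi_{12}$ & $2-(-2)^d$ & $2^d$\\\hline
4 & $r=10$, contains $\Phi_{12}^d$, $p=2$ & $\Phi_4$ & $2-(-3)^d$ & $3^d$\\
 & $r=10$, contains $\Phi_{12}^d$, $p$ odd & $\Phi_3$ & $2-(-2)^d$ & $2^d$\\\hline
5 & $r=9$, $p=2$, contains $\Phi_4^d$ & $\Phi_{12}$ & $2-(-3)^d$ & $3^d$\\\hline
6 & $r=10$, $p=2$, base $1$, $N(\beta)$ odd & $\Phi_3$ & $1$ & $1$
\end{tabular}}
\medskip
\caption{Auxiliary polynomials in type C.}\label{tabC}
\end{table}

In each case at most one chain meets both $\beta$ and $Q$, and $s$ is given by Lemma \ref{easy}(iii) or Lemma \ref{sympl}. In cases 1 to 5 we have $|s|\neq|R|$; in case 2 this follows from $s\equiv1\bmod\ell$. For case 6, note that $f_{\Phi_{2^i}}(-1)=-1$ for all $i\geq2$. Thus $R(\Phi_3,\beta)=-f_\beta(-1)=1$ and $s+R=2$. So the denominator of \eqref{solve} never vanishes.

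Let us see which blocks are covered, up to $X\mapsto-X$. Those with a root $\pm1$ fall under case 1, and the remaining powers of a single $\Phi_m$ under case 2. Assume that $\beta$ is prime to $\Psi_1\Psi_2$ and has two distinct factors.

Suppose first that $\beta$ is unitary. At most one of its indices is a prime power, namely its base. If case 2 applies neither to $\beta(X)$ nor to $\beta(-X)$, then all factors have degree divisible by $4$, so $r=10$. The smallest of these degrees divides the others, hence is a proper divisor of $20$, hence is $4$. The corresponding factor must be $\Phi_{12}$, and we are in case 4.

Suppose now that $\beta$ has base $1$. As its degree is $\leq20$, we have $p\leq3$. If $p=3$ then $\Phi_3$ divides $\beta$, because $\Phi_9\Phi_{27}$ has degree $24$; this is case 3. If $p=2$ and $r=9$ then $\Phi_4$ divides $\beta$; this is case 5. There remains $p=2$, $r=10$ and $N(\beta)$ even, which gives six exceptional blocks:
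\begin{equation}\label{excC} \Phi_4^6\Phi_8^2,\quad\Phi_4^2\Phi_8^4,\quad\Phi_4^4\Phi_8\Phi_{16},\quad\Phi_8^3\Phi_{16},\quad\Phi_4^2\Phi_{16}^2,\quad\Phi_8\Phi_{32}. \end{equation}
Once these are settled, all unitary blocks of rank $\leq10$ are known in every type, by Lemma \ref{easy}(ii).

\subsection{Orthogonal blocks at the prime $2$}\label{two}

Let $\beta$ be the $2$-block of base $1$ of an admissible polynomial $\beta C$ of rank $\leq10$, in type B or D. Choose $C_-\in\{1,\Phi_6,\Phi_{10},\Phi_{14}\}$ with $C_-(-1)\equiv C(-1)\bmod8$. In type D, choose $C_+\in\{1,\Phi_3,\Phi_5,\Phi_7\}$ with $C_+(1)\equiv C(1)\bmod8$. In type B put $C_+=1$.

The number $C(1)$ is the product of the primes $\ell$ over the factors $\Phi_{\ell^j}$ of $C$. Such a factor has rank $\equiv(\ell-1)/2\bmod2$, and only $\Phi_3$ has rank $1$. So in type D the total rank of these factors is at least the rank of $C_+$, and has the same parity. The same holds for $C_-$ and the factors $\Phi_{2\ell^j}$, in both types. All other factors of $C$ have even rank. Therefore $P=\beta C_+C_-$ is admissible, has rank $\leq10$, and gives $\beta$ the same decorations.

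If $P$ has rank $9$ or $10$ and $C_+C_-\neq1$, we raise its rank by $2$. To do so we make one of the substitutions
\[ \Phi_3\mapsto\Phi_9,\qquad\Phi_5\mapsto\Phi_3\Phi_7,\qquad\Phi_7\mapsto\Phi_5\Phi_9, \]
or its image under $X\mapsto-X$. This preserves $C_\pm(\pm1)$ modulo $8$.

The other local factors of $P$ are known and nonzero. Indeed they equal $1$ by Lemmas \ref{easy}(i) and \ref{orth}, except perhaps for unitary blocks $\Phi_m\Phi_{2m}$. For these the centralizer is a torus, so the factor is a nonempty sum of positive terms.

If $P$ has rank $\leq8$ we use (a). If its rank has been raised we use (b). This is legitimate because $C_+(1)$ and $C_-(-1)$ are squarefree, so that no divisor $\neq1$ of $C_+C_-$ is admissible.

There remains the case $P=\beta$ with $r\in\{9,10\}$. We use (c), with $Q$ of rank $2$.
\begin{itemize}
\item If $\Phi_4$ has multiplicity $d>0$, take $Q=\Phi_{12}$. Then $s=2-(-3)^d$ and $|R|=3^d$.
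\item In type B, if $\Psi_1$ has multiplicity $a>0$, take $Q=\Phi_5$. Then $s=1$ and $|R|=5^a$.
\item If $(X-\epsilon)^2$ has multiplicity $a>0$ for a special sign $\epsilon$, take $Q=\Phi_3(\epsilon X)^2$. Then $|R|=9^a$, and $s$ is given by \eqref{d2} with $p=3$ and $\chi=(-1)^{a+N(\beta)}$. For $a\geq2$ we have $s\equiv1\bmod3$. For $a=1$ and $N(\beta)$ even we have $s=-7$.
\end{itemize}
In all these cases $|s|\neq|R|$.

Suppose that none of them applies. Then $\Phi_4$ does not divide $\beta$, nor does $\Psi_1$ in type B. If a special sign is a root of $\beta$, then it has $a=1$ and $N(\beta)$ is odd. If a special sign is not a root, then $N(\beta)$ is even by admissibility. The exceptional blocks are therefore the $U\Phi_8^2\Phi_{16}$ and the $U\Phi_{32}$, where
\begin{equation}\label{excO}
U=\Psi_2\ \text{ for }\SO_{19},\qquad U=\Phi_8\ \text{ for }\SO_{21},\qquad U\in\{\Phi_8,\Psi_1\Psi_2\}\ \text{ for }\SO_{20}.
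\end{equation}

\subsection{Orthogonal blocks at odd primes}\label{odd}

Let $p$ be odd, and let $\beta$ be a block of base $1$ or $2$ which is not covered by Lemma \ref{orth}, up to $X\mapsto-X$. As in \S\ref{typeC}, we have $p=3$, and $\beta$ contains $\Phi_3$ or $\Phi_6$, with multiplicity $d>0$ say. We will only use polynomials $P$ of type B.

If $\beta$ has type B, take $P=\beta$. If it has type D, we may assume that its base is $2$. We then take $P=\beta$ or $P=\beta\Phi_{10}$, so as to obtain the given decoration. This is possible since $\Phi_{10}(-1)=5$ is not a square modulo $3$. If $\beta$ has no decoration, or if $r=10$, the choice is $P=\beta$. So $P$ is admissible and has rank $\leq11$.

The other local factors of $P$ equal $1$, except perhaps that of a $2$-block $\Psi_2^b$ of type B. Here $b\leq r-4$, so this is a block of some $\Psi_2^bC_-$ of rank $<r$, and its factor is known. Its Kottwitz signs are all $+1$, so the factor is positive as soon as one pair $(\Lambda,\gamma)$ exists. For such a pair, up to scaling, take the orthogonal sum of a line of norm in $2\Z_2^\times$ and of $b$ hyperbolic planes. Let $\gamma$ exchange two isotropic basis vectors of the first plane, and act by $-1$ on the other summands. Varying the line gives every odd decoration.

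If $P$ has rank $\leq8$ we use (a). If it has rank $11$ we use (b), noting that $\Phi_{10}$ is not admissible. Otherwise we use (c) with $Q=\Phi_{12}$, noting that $\Phi_{10}\Phi_{12}$ is not admissible either. We then have $s=2-(-2)^d$ and $|R|=2^d$.

One point of the induction remains to be checked, here and in \S\ref{two}. When \eqref{key} is used in type B and rank $12$, a factor $P_i$ may have rank $11$. Its cofactor then divides $\beta$. Removing $Q$ from $P_i$, or undoing the substitution, leaves an admissible polynomial of rank $9$ in which the remaining part of $\beta$ has the same decoration. So the induction hypothesis does apply to this part.

\subsection{The exceptional blocks}\label{exceptional}

Let $G$ be $\Sp_{20}$, $\SO_{19}$, $\SO_{20}$ or $\SO_{21}$. Let $n$ be its rank, and $\mathcal E$ the corresponding set given by \eqref{excC} or \eqref{excO}. At this stage of the induction, $t(P)$ is known for every polynomial of the type of $G$ and of rank $\leq n$ which is not in $\mathcal E$. For $\beta\in\mathcal E$ we have $t(\beta)=L(\beta)S_2(\beta)$.

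If the first coordinate of $\lambda$ is $\leq2$, then all weights of $\lambda+\rho$ are $\leq12$. So ${\rm EP}(G;\lambda)$ is known, by (T3) and the Key fact 2 of \cite{CT}. The non-elliptic terms only involve smaller ranks, so ${\rm T}_{\rm ell}(G;\lambda)$ is known as well.

The coefficients of $f_P(x)$ are linear combinations of traces in exterior powers of the standard representation. Hence those of $f_P(x)f_P(y)$ are linear combinations of characters of such ${\rm V}_\lambda$. By Proposition \ref{stab}, the polynomial
\[ \sum_{\beta\in\mathcal E}t(\beta)\,f_\beta(x)\,f_\beta(y) \]
is therefore known. The next lemma shows that it determines the $t(\beta)$.

\begin{lemm}
The polynomials $f_\beta(x)f_\beta(y)$, for $\beta\in\mathcal E$, are linearly independent.
\end{lemm}

\begin{proof}
In the orthogonal cases the $f_\beta$ are already independent. Indeed $f_{\Phi_8^2\Phi_{16}}$ and $f_{\Phi_{32}}$ are coprime of degree $8$, while the $f_U$ are independent and of degree $\leq2$.

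In the symplectic case put $z=x^2$, $\alpha=z-2$ and $\kappa=\alpha^2-2$. The first five $f_\beta$ are
\[ z^3\alpha^2,\quad z\alpha^4,\quad z^2\alpha\kappa,\quad\alpha^3\kappa,\quad z\kappa^2. \]
They are independent, since they vanish at $\alpha=0$ to the distinct orders $2,4,1,3,0$. If the sixth $f_\beta$ is not in their span, we are done. Otherwise it involves at least two of them, being proportional to none. Its tensor square then has a nonzero cross term, whereas the other five tensor squares have none.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

We have shown that $t(P)$ is known in all types and all ranks $\leq10$. Formula \eqref{key} then gives $t(P)$ in rank $11$ for types B and C, and afterwards in rank $12$ for types B and D. Proposition \ref{stab} converts these stable masses into the masses of the split groups. This proves Theorem \ref{thm2}.

By Arthur's formula and the Key fact 2 of \cite{CT}, we obtain the number of level $1$ self-dual cusp forms on ${\rm PGL}_m$ of any regular weight, for $m\leq24$. By the Key fact 1 of \cite{CT}, the dimension of ${\rm S}_{\uk}(\Gamma_g)$ for $k_g>g$ is an explicit function of these numbers for $m\leq2g+1$. This proves Theorem \ref{thm1}.\qed

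\section{Examples}\label{examples}

These examples illustrate the recursion and test the normalizations. They are not used in the proofs.

\begin{exam}
Take $\beta=\Phi_{11}^2$ in $\Sp_{20}$, which is case 2 of Table \ref{tabC}. We have $Q=\Psi_1$, $t(Q)=-1/12$, $s=1321$ and $R(Q,\beta)=-121$. The characteristic polynomial $(X^{11}-1)^2(X^2-1)$ occurs for five Niemeier lattices, in the following proportions.
\[ \renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
{\rm D}_{24}&{\rm A}_{24}&2{\rm A}_{12}&12{\rm A}_2&24{\rm A}_1\\\hline
1/1936&1/968&1/968&1/132&1/88
\end{array} \]
The sum is $125/5808$, and \eqref{solve} gives $\m(\Phi_{11}^2)=-320/363$. This is equal to $L(\Phi_{11}^2)=\frac{16}{11}\cdot(-\frac{20}{33})$.
\end{exam}

\begin{exam}
Take $\beta=\Phi_3\Phi_{27}$ in $\Sp_{20}$, which is case 3, with $Q=\Phi_6$. Put $S=S_3(\beta)$. We have $\m(\Phi_3)=\m(\Phi_6)=1/3$ and $\m(\Phi_{27})=256/27$, and \eqref{key} reads
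\[ 2^{12}\mu_{24}\big((X^6-1)\Phi_{27}\big)=\tfrac{256}{243}\,(4S+2S+6+12). \]
The lattices with root systems $3{\rm E}_8$ and $4{\rm E}_6$ contribute $1/108$ and $1/648$ to $\mu_{24}$, and the others nothing. Hence $S=4$ and $\m(\Phi_3\Phi_{27})=1024/81$.
\end{exam}

\begin{exam}
In type D we have $t(\Psi_1^2)=1/288$ and $t(\Phi_3^2)=-1/36$, and \eqref{d2} gives $S_3(\Psi_1^2\Phi_3^2)=49$. Proposition \ref{stab} then yields
\[ \mu_8(\Psi_1^2\Phi_3^2)=\tfrac18\,(49-81)\cdot\tfrac1{288}\cdot(-\tfrac1{36})=\tfrac1{2592}. \]
In type B it yields $\mu_9((X-1)\Psi_1^3\Phi_3)=\frac1{16}(1+27)\cdot\frac13\cdot\frac1{362880}=\frac1{622080}$. These values agree with the numbers $268800$ and $2240$ of elements of types $2{\rm A}_2$ and ${\rm A}_2$ in the Weyl group of ${\rm E}_8$, which has order $696729600$.
\end{exam}

\begin{thebibliography}{Ko88}
\bibitem[Ar89]{Ar89} J.~Arthur, \emph{The $L^2$-Lefschetz numbers of Hecke operators}, Invent. Math. 97 (1989).
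\bibitem[Ar13]{Ar13} J.~Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61 (2013).
\bibitem[AG]{AG} H.~Atobe and W.~T.~Gan, \emph{On the local Langlands correspondence and Arthur conjecture for even orthogonal groups}, Represent. Theory 21 (2017).
\bibitem[CZ]{CZ} R.~Chen and J.~Zou, \emph{Arthur's multiplicity formula for even orthogonal and unitary groups}, arXiv:2103.07956.
\bibitem[Ch]{Ch} G.~Chenevier, \emph{The characteristic masses of Niemeier lattices}, J. Th\'eor. Nombres Bordeaux 32 (2020), arXiv:2002.03707, and its companion tables.
\bibitem[CL]{CL} G.~Chenevier and J.~Lannes, \emph{Automorphic forms and even unimodular lattices}, Ergeb. Math. Grenzgeb. 69, Springer (2019).
\bibitem[CR]{CR} G.~Chenevier and D.~Renard, \emph{Level one algebraic cusp forms of classical groups of small rank}, Mem. Amer. Math. Soc. 237 (2015).
\bibitem[CT]{CT} G.~Chenevier and O.~Ta\"ibi, \emph{Discrete series multiplicities for classical groups over $\Z$ and level $1$ algebraic cusp forms}, Publ. Math. IH\'ES 131 (2020), arXiv:1907.08783. Tables at \url{https://otaibi.perso.math.cnrs.fr/levelone}.
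\bibitem[Gr]{Gr} B.~Gross, \emph{On the motive of a reductive group}, Invent. Math. 130 (1997).
\bibitem[GP]{GP} B.~Gross and D.~Pollack, \emph{On the Euler characteristic of the discrete spectrum}, J. Number Theory 110 (2005).
\bibitem[Ha]{Ha} T.~Hales, \emph{On the fundamental lemma for standard endoscopy: reduction to unit elements}, Canad. J. Math. 47 (1995).
\bibitem[Ja]{Ja} R.~Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962).
\bibitem[Ko86]{Ko86} R.~Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).
\bibitem[Ko88]{Ko88} R.~Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. 127 (1988).
\bibitem[La]{La} J.-P.~Labesse, \emph{Stable twisted trace formula: elliptic terms}, J. Inst. Math. Jussieu 3 (2004).
\bibitem[Ng]{Ng} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem[Sh]{Sh} D.~Shelstad, \emph{$L$-indistinguishability for real groups}, Math. Ann. 259 (1982).
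\bibitem[Ta17]{Ta17} O.~Ta\"ibi, \emph{Dimensions of spaces of level one automorphic forms for split classical groups using the trace formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).
\bibitem[Ta19]{Ta19} O.~Ta\"ibi, \emph{Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups}, J. Eur. Math. Soc. 21 (2019).
\bibitem[Wa]{Wa} J.-L.~Waldspurger, \emph{Le lemme fondamental implique le transfert}, Compositio Math. 105 (1997); \emph{Endoscopie et changement de caract\'eristique}, J. Inst. Math. Jussieu 5 (2006).
\bibitem[We]{We} H.~Weyl, \emph{The classical groups}, Princeton Univ. Press (1946).
\end{thebibliography}

\end{document}
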